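\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Universal Knots with Prescribed Ramification and Linear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n \geq 2$ there is a hyperbolic knot along which every closed orientable $3$-manifold covers the $3$-sphere with all local degrees equal to $1$ or $n$. The degree of the cover can be taken linear in the number of tetrahedra of the manifold, which is optimal. Our proof involves the transitivity of pure braid groups on factorizations into cycles.
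\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable $3$-manifold. We denote by $t(M)$ the least number of tetrahedra in a triangulation of $M$. Two barycentric subdivisions make any triangulation simplicial, so up to a constant factor it does not matter whether self-identifications of tetrahedra are allowed. All maps, graphs and submanifolds below are piecewise linear.

\begin{defi}
Let $N$ be a compact connected manifold of dimension $3$ (respectively, $2$), and let $\Gamma \subset N$ be a finite graph (respectively, a finite set). A cover of $N$ branched along $\Gamma$ is a finite-to-one map $f$ to $N$ from a compact connected manifold of the same dimension, whose restriction over $N \setminus \Gamma$ is a covering map. We denote by $R_f$ the ramification locus of $f$, namely the set of points at which the local degree exceeds $1$.
\end{defi}

Such a cover is determined by its monodromy, and every triangulation of $N$ having $\Gamma$ as a subcomplex lifts to it. If $\Gamma$ is a link, then near every point over $\Gamma$ the cover has the form $(z,u) \mapsto (z^k,u)$, where $k$ is the local degree.

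By \cite{Al}, the manifold $M$ is a cover of $S^3$ branched along some link. Thurston \cite{Th82} discovered that a single link can serve for all $M$, and called such a link universal. Hilden, Lozano and Montesinos then found universal knots, among them all the hyperbolic two-bridge knots, see \cite{HLM83, HLM85}.

For geometric applications one needs to control the local degrees. An orientable $3$-orbifold is called universal if every $M$ is the underlying space of one of its finite orbifold covers. For the orbifold $(S^3,L,n)$, which has cyclic isotropy of order $n$ along a link $L$, this means that every $M$ is a cover branched along $L$ with local degrees dividing $n$. It is shown in \cite{HLMW} that the Borromean rings with isotropy of order $4$ form a universal orbifold. This orbifold is hyperbolic, so every $M$ is a quotient of $\mathbb H^3$ by a subgroup of one fixed lattice. In \cite{HLM10} the orders $4,4,4$ are replaced by $m,2p,2q$ for any $m \geq 3$ and $p,q \geq 2$, and \cite{HLM04} constructs a universal knot for which the local degrees $1$ and $2$ suffice.

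As recorded in \cite{HLM10}, Sakuma has asked whether every hyperbolic orbifold with underlying space $S^3$ is universal. For knots, this leads to an existence problem which, to our knowledge, has been open for every odd $n$.

\begin{prob} \label{Existence}
Given $n \geq 3$, is there a knot $K$ for which $(S^3,K,n)$ is a universal hyperbolic orbifold?
\end{prob}

Universality also has a quantitative side. If $S^3$ is triangulated by $c$ tetrahedra with $L$ a subcomplex, then a cover $M \to S^3$ branched along $L$ has degree at least $t(M)/c$. The constructions mentioned above pass through a planar diagram of a branch link for $M$, and we are not aware of a matching upper bound for any universal link, even with no condition on the local degrees.

\begin{prob} \label{Linear}
Is there a link along which every $M$ covers $S^3$ with degree $O(t(M))$?
\end{prob}

In this paper we solve the two problems together. For a link $L$ we denote by $\deg_{L,n}(M)$ the least degree of a cover $M \to S^3$ branched along $L$ all of whose local degrees lie in $\{1,n\}$, and we put $\deg_{L,n}(M) = \infty$ if there is none.

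\begin{thm} \label{Main}
For every integer $n \geq 2$ there exist a hyperbolic knot $K \subset S^3$ and a constant $C$ such that every closed connected orientable $3$-manifold $M$ satisfies
\[
C^{-1} \cdot t(M) \leq \deg_{K,n}(M) \leq C \cdot t(M).
\]
\end{thm}

For composite $n$ this asks more than Problem \ref{Existence} does, since the divisors of $n$ other than $1$ and $n$ are not allowed as local degrees.

\begin{cor} \label{Lattice}
For every $n \geq 3$ there is a cocompact lattice $U_n < \operatorname{PSL}_2(\mathbb C)$, whose quotient orbifold is $(S^3,K,n)$ for a knot $K$, such that every closed connected orientable $3$-manifold $M$ is homeomorphic to $\mathbb H^3/H$ for a subgroup $H \leq U_n$ of finite index. The least such index lies between two positive multiples of $t(M)$, with constants depending only on $n$.
\end{cor}

In particular, for odd $n$ the group $U_n$ contains no involutions. Our knot depends on $n$, and we do not answer Sakuma's question for an arbitrary orbifold. We also make no attempt to optimize $K$ or $C$.

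\section{Sketch of a Proof of Theorem \ref{Main}}

Our starting point is Alexander's cover $M \to S^3$, which is branched along the edges of a tetrahedron. Its degree is linear in $t(M)$, but its local structure can be arbitrarily complicated. In Section \ref{Triangulations} we bound the local degrees while keeping the degree linear. We then use the parallelizability of $M$ to make the local degree along every edge odd.

A cycle of odd length is a product of an even number of $n$-cycles. This allows us to replace every ramified edge by an even number of parallel strands of local degree $n$, at the cost of some additional sheets. The cover of a small sphere around a vertex still has genus $0$, and it remains to join the strands inside the ball that this sphere bounds.

The joining depends on the local structure at the vertex. If it is done arbitrarily, the components of the ramification locus wander through $M$, and their images do not fit into any fixed link. We therefore need to prescribe which strand is joined to which. This is a question about orbits of the pure braid group, rather than of the full braid group, and a theorem of Liu and Osserman \cite{LO} shows that every pairing is possible, see Proposition \ref{Filling}. We join each strand, at both of its ends, to a neighboring strand of the same edge. The ramification locus becomes a union of short rings whose images belong to a finite list, independent of $M$. Moving the curves of the list apart produces a link $L$ with $\deg_{L,n}(M) = O(t(M))$.

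Hilden, Lozano and Montesinos pass from a universal link to a universal knot by finding the link in the preimage of the knot under a cover $S^3 \to S^3$. We do the same, and the following result keeps the local degrees under control.

\begin{thm} \label{LinkToKnot}
Let $n \geq 2$ and let $L \subset S^3$ be a link. Then there exists a cover $g \colon S^3 \to S^3$ branched along a hyperbolic knot $K$, such that the monodromy of a meridian is a single $n$-cycle, and $L \subseteq g^{-1}(K) \setminus R_g$.
\end{thm}

To prove it, we start from a cover of large degree and mark some unramified components of the preimage of the knot. The monodromy group contains the alternating group. This lets us realize any crossing change of the marked link by a crossing change of the knot that is harmless on all the other sheets.

\section{Triangulations and Their Covers} \label{Triangulations}

All the constants in this section are absolute.

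\subsection{Bounding the Local Structure}

We fill a triangulated sphere by repeatedly coarsening it, in the spirit of Kirkpatrick's hierarchy of planar triangulations \cite{Ki}. Triangulations of $3$-manifolds with finitely many types of vertex links were constructed by Cooper and Thurston \cite{CT}. We include a proof because we need a linear bound on their size.

\begin{lem} \label{Coarsening}
There exist constants $\Delta \geq 12$, $N_0$ and $c$ for which the following holds. Let $\Sigma$ be a simplicial $2$-sphere with $N > N_0$ vertices, all of valence at most $\Delta$. Then there exist
\begin{itemize}
\item a simplicial $2$-sphere $\Sigma'$ with at most $N/2$ vertices, all of valence at most $\Delta$;
\item a subdivision $\Theta$ of $\Sigma$ into convex cells, and a homeomorphism $\varphi \colon \Sigma \to \Sigma'$ that maps every cell of $\Theta$ linearly into a simplex,
\end{itemize}
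such that every triangle of $\Sigma$ contains at most $c$ cells of $\Theta$, and every triangle of $\Sigma'$ contains at most $c$ of their images.
\end{lem}

\begin{proof}
We first note that there is a constant $c_1$ with the following property. Suppose that the boundary circles of a compact connected planar surface are divided into at least $3$ edges each, and into $\ell > 0$ edges in total. Then the surface has a simplicial triangulation, with the given boundary as a full subcomplex, that has at most $c_1 \ell$ vertices, all of valence at most $c_1$. Indeed, attach a collar to each boundary polygon, triangulate the inner polygon in a zigzag, and make a triangular hole in the interior of one of its triangles. Then connect the holes by a chain of copies of a fixed triangulated pair of pants (or by a disc or an annulus, if there are only one or two holes).

Take $c_1$ to be an integer, and put $\Delta = \max\{12, 3c_1\}$, $R = 48c_1$ and $N_0 = (\Delta+1)R$. We partition the vertices of $\Sigma$ into connected sets whose sizes lie between $R$ and $N_0$. For that, take a rooted spanning tree and repeatedly remove a minimal branch having at least $R$ vertices. Such a branch has at most $\Delta R$ vertices. The fewer than $R$ vertices left at the end are added to the last branch. The number $q$ of sets satisfies $2 \leq q \leq N/R$.

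The dual $2$-cells of the vertices in one set form a compact connected planar surface, which we call a region. The union of the boundaries of the regions consists of a trivalent graph and some disjoint circles. If it has $v$ trivalent vertices and $b$ connected components, then Euler's formula gives
\[
v/2 + b = q-1.
\]
It is therefore made of at most $3q$ arcs and at most $q$ circles. Divide each arc and each circle into $3$ new edges, and triangulate every region anew as in the first paragraph. We obtain a simplicial sphere $\Sigma'$ with at most $24 c_1 q \leq N/2$ vertices. Every vertex lies in at most $3$ regions, so its valence is at most $\Delta$.

Every region now carries two triangulations of bounded size, one from the barycentric subdivision of $\Sigma$ and one from $\Sigma'$. On each arc we let $\varphi$ be proportional to combinatorial length, and we do the same on each circle after choosing a base vertex. Up to isomorphism there are finitely many pairs of triangulated regions with such a homeomorphism between their boundaries. For each of them we fix a piecewise linear extension to the interior. This defines $\varphi$, and the finiteness gives $\Theta$ and $c$.
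\end{proof}

\begin{prop} \label{Bounded}
The manifold $M$ has a simplicial triangulation with $O(t(M))$ tetrahedra, in which every vertex lies in $O(1)$ tetrahedra, and the vertices are colored by four colors with adjacent vertices colored differently.
\end{prop}

\begin{proof}
Take a simplicial triangulation with $O(t(M))$ tetrahedra, and pass to the dual cell decomposition. Triangulate each of its polygons in a zigzag. A vertex of the dual decomposition lies in $6$ polygons, and in $3$ polygons of any given $3$-cell containing it. Hence the $2$-skeleton has bounded valence, and the boundary of every $3$-cell is a simplicial sphere of valence at most $12$. These spheres have $O(t(M))$ vertices in total.

Let $\Sigma_0$ be one of the spheres. Repeated use of Lemma \ref{Coarsening} gives subdivisions $\Theta_i$ and homeomorphisms $\varphi_i \colon \Sigma_i \to \Sigma_{i+1}$, until we reach a sphere $\Sigma_j$ with at most $N_0$ vertices. Glue the products $\Sigma_i \times [i,i+1]$ for $0 \leq i < j$ using the maps $\varphi_i$, and attach a ball along $\Sigma_j$. The result is a ball with boundary $\Sigma_0$, and we identify it with our $3$-cell.

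Divide each product into the prisms over the cells of $\Theta_i$. Every simplex of $\Sigma_i$ receives a bounded number of linear subdivisions, each of bounded size, from the adjacent products (for $i=0$ these lie in different $3$-cells), and we take their common refinement. We get a regular cell decomposition of $M$ in which every cell is incident to a bounded number of cells. Since the sizes of the spheres $\Sigma_i$ decrease geometrically, there are $O(t(M))$ cells. The barycentric subdivision, with vertices colored by dimension, is as required.
\end{proof}

\subsection{Odd Local Degrees}

We view $S^3$ as the union of two tetrahedra glued along their boundaries, and we denote by $\Gamma$ their common $1$-skeleton.

\begin{prop} \label{Odd}
There exists an integer $c_0$ such that every $M$ admits a cover $f \colon M \to S^3$ branched along $\Gamma$, of degree $O(t(M))$, whose local degrees are at most $c_0$, and whose local degree $k_e$ along every open edge $e$ of $f^{-1}(\Gamma)$ is odd.
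\end{prop}

\begin{proof}
Take the triangulation of Proposition \ref{Bounded}. Following Alexander, send the vertices to those of $\Gamma$ according to their colors. Send each tetrahedron to one or the other tetrahedron of $S^3$, according to whether its coloring agrees with the orientation of $M$. This cover $f$ has all the required properties, except possibly for the parity of the numbers $k_e$.

Let $M^\circ$ be the complement of the vertices in $M$. Give it a smooth structure in which $f$ is a local diffeomorphism on $V = M \setminus f^{-1}(\Gamma)$, and has the form $(z,u) \mapsto (z^{k_e},u)$ near an edge $e$. An orientable $3$-manifold is parallelizable, so we can choose a framing of $M^\circ$. Comparing it on $V$ with the pullback of a framing of $S^3$ gives a map $V \to \operatorname{GL}_3(\mathbb R)$, and thus a homomorphism $\pi_1(V) \to \mathbb Z/2\mathbb Z$. The derivative of $z^{k_e}$ makes $k_e-1$ turns as $z$ goes once around $0$, so this homomorphism sends a meridian of $e$ to $k_e - 1$. As $V$ deformation retracts to the dual graph of the triangulation, the homomorphism is represented by a function on the triangles. In other words, there is a set $\mathcal Z$ of triangles such that for every edge $e$ we have
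\[
|\{\tau \in \mathcal Z : e \subset \tau\}| \equiv k_e - 1 \pmod 2.
\]

For each $\tau \in \mathcal Z$ in turn, cut $M$ open along $\tau$, and insert a copy of $S^3$ cut open along $f(\tau)$, mapped to $S^3$ in the tautological way. We are inserting a ball along an embedded disc, so the manifold is still homeomorphic to $M$. The degree increases by $1$, and so do the local degrees at the edges and the vertices of $\tau$. The new edges and the new vertex have local degree $1$. After all the insertions every $k_e$ is odd, the local degrees are still bounded, and the degree is still $O(t(M))$.
\end{proof}

\section{Factorizations into Cycles}

From now on we fix $n \geq 2$, and constants may depend on $n$. We say that a cover of a surface is $n$-pure if the local monodromy at each of its branch points is a single $n$-cycle.

\subsection{Covers of a Disc}

\begin{lem} \label{Disc}
Let $k$ be an odd positive integer, and put $s = (k-1)(n-2)/2$. Given $k-1$ points in the interior of a disc $D$, there exists an $n$-pure cover $F \to D$ with exactly these branch points, such that $F$ is a sphere with $s+1$ holes. One boundary circle of $F$ has degree $k$ over $\partial D$, and the others have degree $1$.
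\end{lem}

\begin{proof}
For $1 \leq j \leq (k-1)/2$ let $\gamma_j$ be an $(n-1)$-cycle on the letter $2j$ and $n-2$ new letters, with different new letters for different $j$. The permutations
\[
(2j-1 \ \ 2j) \, \gamma_j, \qquad \gamma_j^{-1} \, (2j \ \ 2j+1), \qquad 1 \leq j \leq (k-1)/2,
\]
are $n$-cycles, and they generate a transitive group on $k+s$ letters. Their product, in the order listed, is the $k$-cycle $(1\ 2)(2\ 3) \cdots (k-1\ k)$. The cover $F$ with this monodromy is connected and has the stated boundary. Its Euler characteristic is $k+s-(k-1)(n-1) = 1-s$, so its genus is $0$.
\end{proof}

\subsection{Covers of a Ball}

The following is \cite[Theorem 1.2]{LO}. The case of $3$-cycles is credited there to Fried.

\begin{thm}[Liu--Osserman] \label{LiuOsserman}
Let $d$ and $e_1, \dots, e_r \geq 2$ be integers with $\sum_i (e_i-1) = 2d-2$. Consider, up to simultaneous conjugation, the tuples $(\sigma_1, \dots, \sigma_r)$ in $S_d$ that have trivial product and generate a transitive subgroup, with $\sigma_i$ an $e_i$-cycle for every $i$. All of them lie in one orbit of the pure braid group.
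\end{thm}

For $m \geq 1$ we define the standard cover of a ball with $m$ arcs. Attach disjoint balls $B_1, \dots, B_m$ along discs to a ball $B_0$. In each $B_j$ with $j \geq 1$ take an unknotted proper arc that misses $B_0$. The meridians of these arcs freely generate the fundamental group of their complement, and we send the $j$th meridian to an $n$-cycle on
\[
\{(j-1)(n-1), \dots, j(n-1)\} \subseteq \{0, \dots, m(n-1)\}.
\]
Every component of the preimage of every $B_j$ is a ball, and these balls are glued along discs in the pattern of a tree. The standard cover is therefore a ball.

\begin{prop} \label{Filling}
Let $W$ and $B$ be $3$-balls, and let $\partial W \to \partial B$ be an $n$-pure cover whose branch points are partitioned into pairs. Then it extends to a cover $W \to B$ branched along disjoint proper arcs, one joining the points of each pair, such that the monodromy around every arc is an $n$-cycle.
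\end{prop}

\begin{proof}
Let $m$ be the number of pairs. If $m=0$ our cover is a homeomorphism, and it extends. Otherwise its degree is $m(n-1)+1$ by the Riemann--Hurwitz formula. Identify $B$ with the base of the standard cover in such a way that the endpoints of the arcs are the given pairs. We then have two $n$-pure covers of $\partial B$ by a sphere, with the same branch points. A pure braid acts on covers through a homeomorphism of $\partial B$ fixing every branch point, so by Theorem \ref{LiuOsserman} some such homeomorphism carries the boundary of the standard cover to the given cover. Extend it to a homeomorphism of $B$, and compose the standard cover with the extension. We obtain a cover of $B$ by a ball, with the required arcs, whose boundary is isomorphic to $\partial W \to \partial B$. The isomorphism of the boundaries extends to a homeomorphism of this ball with $W$.
\end{proof}

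\section{A Universal Link}

\begin{defi}
We say that a cover $f \colon M \to S^3$ is ringed if $R_f$ is a link, the local degree on $R_f$ is $n$, and $f$ is injective on every component of $R_f$.
\end{defi}

The images of different components may intersect, or even coincide.

\begin{prop} \label{Rings}
There exists a finite graph $\Gamma_n \subset S^3$ such that every $M$ admits a ringed cover of degree $O(t(M))$ branched along $\Gamma_n$.
\end{prop}

\begin{proof}
Let $f$ be the cover from Proposition \ref{Odd}. Write a regular neighborhood of $\Gamma$ as the union of four balls $B_1, \dots, B_4$ around the vertices and six cylinders $D \times [0,1]$ around the remaining parts of the edges. Its preimage consists of a ball $W_v$ for each vertex $v$ of $f^{-1}(\Gamma)$ and a cylinder $Z_e$ for each edge $e$. We will redefine $f$ on these pieces only.

At most $3c_0$ edges of $f^{-1}(\Gamma)$ meet at a vertex. We can thus color the edges by $6c_0$ colors so that edges with a common endpoint have different colors. Independently of $M$, assign to each color a list of $c_0$ interior points of $D$, with all the points distinct.

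Let $e$ be an edge, and let $Z = D \times [0,1]$ be the cylinder below it, joining $B_i$ to $B_j$. Apply Lemma \ref{Disc} with $k = k_e$ and with the first $k_e-1$ points on the list of the color of $e$, to get a cover $F_e \to D$ and a number $s_e$. The closure $Q$ of the complement of $B_i \cup Z \cup B_j$ in $S^3$ is a ball. Its boundary consists of the annulus $\partial D \times [0,1]$, a disc in $\partial B_i$, and a disc in $\partial B_j$. Attach a copy of $Q$ to $F_e \times [0,1]$ along each of the $s_e$ lateral annuli of degree $1$. Each copy plugs one hole, so the result is a solid cylinder, whose lateral annulus covers $\partial D \times [0,1]$ with degree $k_e$. We identify it with $Z_e$, compatibly on the lateral annulus. We redefine $f$ on $Z_e$ to be the product map on $F_e \times [0,1]$, and the inclusion into $S^3$ on every copy of $Q$.

Suppose that this has been done for all the edges, and let $v$ be a vertex over the center of $B_i$. The new map restricts to a cover $\partial W_v \to \partial B_i$. Indeed, an end of $F_e \times [0,1]$ covers an end disc of $Z$, and the adjacent discs in the copies of $Q$ are mapped homeomorphically onto the complementary disc of $\partial B_i$. This cover is $n$-pure because the edges at $v$ have different colors. As $k_e-1$ is even, we can pair the branch points coming from each edge $e$, the first on the list with the second, the third with the fourth, and so on. We extend the map over $W_v$ by Proposition \ref{Filling}.

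The branch points of $\partial W_v \to \partial B_i$ lie in a fixed finite set, and they determine the degree and the pairing. Hence only finitely many isomorphism classes of such covers occur, as $v$ and $M$ vary. We fix one extension for each class. Let $\Gamma_n$ be the union of the arcs of all these extensions, and of the segments $\{p\} \times [0,1]$ in the six cylinders, where $p$ runs over the points on all the lists.

We have constructed a cover $M \to S^3$ branched along $\Gamma_n$. Its degree is $\deg f + \sum_e s_e = O(t(M))$, and its ramification locus is a link on which the local degree is $n$. We have used the same pairing at the two ends of every edge. Therefore a component of this link consists of two parallel strands in some $Z_e$, and of one arc in the ball at each end of $e$. The two balls lie over different balls $B_i$, so the component is mapped injectively.
\end{proof}

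\begin{cor} \label{UniversalLink}
There exists a link $L \subset S^3$ such that $\deg_{L,n}(M) = O(t(M))$ for all $M$.
\end{cor}

\begin{proof}
Triangulate $S^3$ with $\Gamma_n$ a subcomplex. For each of the finitely many simple closed curves $J \subseteq \Gamma_n$, let $T_J$ be its simplicial neighborhood in the second barycentric subdivision. By general position there are homeomorphisms $h_J$ of $T_J$, equal to the identity near the boundary, such that the curves $h_J(J)$ are pairwise disjoint. Let $L$ be the union of these curves.

Let $f$ be a cover from Proposition \ref{Rings}, and lift the triangulation to $M$. Let $\Lambda$ be a component of $R_f$, and put $J = f(\Lambda)$. Near a point of $\Lambda$ the map $f$ is a cover of a ball branched along an unknotted arc of $J$. Such a cover is cyclic, and the preimage of the arc is a single arc. It follows that $\Lambda$ is a connected component of $f^{-1}(J)$. Its simplicial neighborhood $T_\Lambda$ in the second barycentric subdivision is thus a component of $f^{-1}(T_J)$. The neighborhoods $T_\Lambda$ are pairwise disjoint, so we can replace $f$ by $h_{f(\Lambda)} \circ f$ on each of them. This changes neither the degree nor the local degrees, and the new cover is branched along $L$.
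\end{proof}

\section{From Links to Knots}

\subsection{Marked Covers}

\begin{defi}
A marked cover is a triple $(g,K,\Lambda)$, where $g \colon S^3 \to S^3$ is a cover of some degree $d$ branched along a knot $K$, and $\Lambda$ is a nonempty union of components of $g^{-1}(K) \setminus R_g$, subject to the following conditions.
\begin{itemize}
\item The monodromy of a meridian of $K$ is an $n$-cycle.
\item The monodromy group contains $A_d$.
\item The degree $\delta$ of $\Lambda \to K$ satisfies $d \geq 2(n+\delta)+2$.
\end{itemize}
\end{defi}

We will use the standard fact that a family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports.

\begin{lem} \label{Initial}
For every $s \geq 1$ there exists a marked cover in which $\Lambda$ has $s$ components.
\end{lem}

\begin{proof}
Take the standard cover of a ball with two arcs, and extend it over the complementary ball in $S^3$ by Proposition \ref{Filling}, using a different pairing of the four endpoints. We get a cover $S^3 \to S^3$ of degree $2n-1$ branched along a knot. Its monodromy group contains two $n$-cycles whose supports share one letter. Their commutator is a $3$-cycle, and its conjugates by the powers of the two cycles generate $A_{2n-1}$. Remove a small open ball centered on the knot. We are left with a ball $B$ containing a proper arc, and with a cover $P \to B$ where $P$ is a $3$-sphere with $n$ holes. One boundary sphere of $P$ covers $\partial B$ cyclically with degree $n$, and the other $n-1$ have degree $1$.

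Now take the cyclic cover of degree $n$ branched along an unknot, and take disjoint small balls $B_1, \dots, B_r$ centered on the unknot. Replace each $B_j$, together with its arc, by a copy of $B$, and replace the ball above it by a copy of $P$. To each of the $n-1$ free boundary spheres of this copy attach a copy of $S^3 \setminus \operatorname{int} B_j$, mapped by the inclusion. The copy of $P$ with these caps is a ball $P_j$. We thus obtain a cover $g \colon S^3 \to S^3$ of degree $d = n + r(n-1)$ branched along a knot $K$, with meridian an $n$-cycle.

For every $j$, the monodromy group contains the alternating group on the $n$ original sheets together with the $n-1$ sheets added at $B_j$. It therefore contains $A_d$. The sphere $\partial P_j$ meets $g^{-1}(K)$ only in $R_g$, so $P_j$ contains a component of $g^{-1}(K) \setminus R_g$, of degree at most $n-1$ over $K$. Let $\Lambda$ consist of one such component for each $j \leq s$. Then $\delta \leq s(n-1)$, and it remains to take $r$ large enough.
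\end{proof}

Let $(g,K,\Lambda)$ be a marked cover, and let $\alpha$ be an arc in the target that meets $K$ exactly in its two endpoints. We call the $d$ lifts of the interior of $\alpha$ its sheets. A sheet is occupied at an endpoint of $\alpha$ if its corresponding end lies in $R_g \cup \Lambda$. At each endpoint, $n+\delta$ sheets are occupied.

A regular neighborhood $B$ of $\alpha$ is a ball meeting $K$ in two unknotted arcs. By a replacement along $\alpha$ we mean substituting for these two arcs any two disjoint proper arcs in $B$ with the same respective endpoints, each of which is unknotted on its own. The new arcs may be tangled with each other. A replacement takes a knot to a knot. We use the same term for links, and note that every crossing change is a replacement.

\begin{lem} \label{Move}
Let $K'$ be obtained from $K$ by a replacement along $\alpha$.
\begin{enumerate}
\item If no sheet is occupied at both endpoints, then there is a marked cover $(g',K',\Lambda')$ with $\Lambda'$ isotopic to $\Lambda$.
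\item Suppose that exactly one sheet $\widetilde\alpha$ is occupied at both endpoints, and that both of its ends lie in $\Lambda$. Then there is a marked cover $(g',K',\Lambda')$ with $\Lambda'$ isotopic to the link obtained from $\Lambda$ by lifting the replacement to $\widetilde\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases no sheet has both ends in $R_g$. Hence $g^{-1}(B)$ consists of two balls, each covering $B$ cyclically with branching along one of the two arcs, and of $d-2n$ homeomorphic copies of $B$. Our assumptions imply that $\Lambda$ misses the two ramified balls. We replace each of them by the cyclic cover branched along the corresponding new arc. As that arc is unknotted, this is again a ball, with the same cover on the boundary. We get a cover $g' \colon S^3 \to S^3$ branched along $K'$, with meridian an $n$-cycle. Its monodromy group contains that of $g$, since every loop in $S^3 \setminus K$ can be homotoped off $B$.

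Define $\Lambda'$ by substituting the new arcs for the arcs of $\Lambda$ in the homeomorphic copies of $B$. Its degree over $K'$ is $\delta$. Except for the copy containing $\widetilde\alpha$ in the second case, every copy contains at most one arc of $\Lambda$. There, an unknotted arc is replaced by an unknotted arc with the same endpoints, which does not change the isotopy class of the link.
\end{proof}

\begin{prop} \label{AnyLink}
Every nonempty link in $S^3$ is isotopic to the link $\Lambda$ of some marked cover.
\end{prop}

\begin{proof}
Two links with the same number of components are related by crossing changes. In view of Lemma \ref{Initial}, it suffices to take a marked cover $(g,K,\Lambda)$, and to realize a replacement of $\Lambda$ along a given arc $\widetilde\alpha$. We are free to move $\widetilde\alpha$, and the replacement along with it, by ambient isotopies preserving $\Lambda$. We can thus assume that the endpoints of $\widetilde\alpha$ have distinct images, and that its interior misses $g^{-1}(K)$.

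Let $z$ be an interior point of $\widetilde\alpha$. Lifting the two halves of the path $g \circ \widetilde\alpha$, we view the sheets occupied at its two endpoints as subsets $O_1, O_2$ of the fiber through $z$. Both contain $z$, and our task is to arrange that $O_1 \cap O_2 = \{z\}$.

Since $d > n + \delta$, there is a component $\Lambda_0$ of $g^{-1}(K)$ outside $R_g \cup \Lambda$. Push a finger of $\widetilde\alpha$, starting next to $z$, along a path and across $\Lambda_0$. This is an isotopy in the complement of $\Lambda$. Its effect on the homotopy class of $\widetilde\alpha$ in the complement of $g^{-1}(K)$ is to insert at $z$ a conjugate of a meridian of $\Lambda_0$, or of its inverse, and every conjugate can be obtained. By repeating this, we can insert any element of the normal closure $\mathcal N$ of that meridian in $\pi_1(S^3 \setminus g^{-1}(K), z)$.

Monodromy maps the latter group onto the stabilizer of $z$ in the monodromy group, which is $A_{d-1}$ or $S_{d-1}$. The image of $\mathcal N$ is a normal subgroup containing an $n$-cycle, and $d - 1 \geq 5$, so it contains $A_{d-1}$. Inserting a loop moves one of the two sets relative to the other by its monodromy. As $d \geq 2(n+\delta)+2$, we can indeed achieve $O_1 \cap O_2 = \{z\}$.

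After a small perturbation, $g$ embeds $\widetilde\alpha$. By the uniqueness of regular neighborhoods, we can assume that the given replacement takes place in the lift of a regular neighborhood of $g(\widetilde\alpha)$. We conclude by the second part of Lemma \ref{Move}.
\end{proof}

\subsection{Hyperbolicity}

Following Myers, we call a compact connected orientable $3$-manifold with nonempty boundary excellent if it is irreducible, boundary-irreducible, atoroidal, anannular, and not a ball. A knot with excellent exterior is hyperbolic by Thurston's hyperbolization theorem. We need two results of \cite{My}.
\begin{itemize}
\item Every proper arc in a knot exterior is homotopic, relative to its endpoints, to a proper arc whose exterior is excellent. This is a case of \cite[Theorem 1.1]{My}.
\item Let $Y_1, Y_2$ be excellent, and glue them along connected surfaces $F_i \subset \partial Y_i$ of negative Euler characteristic. If $F_i$ and the closure of $\partial Y_i \setminus F_i$ are incompressible in $Y_i$ for $i=1,2$, then the result is excellent. This is a case of \cite[Lemma 2.1]{My}.
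\end{itemize}

We also need Kinoshita's $\theta$-curve \cite{Kin}. Any two of its three edges form a trivial knot. Its exterior is hyperbolic with totally geodesic boundary, and hence excellent, see \cite[Section 3.3]{Th97} and \cite{PZ}. Removing a regular neighborhood of one edge leaves a ball containing two arcs, each unknotted on its own, whose union has excellent exterior.

\begin{proof}[Proof of Theorem \ref{LinkToKnot}]
We may assume that $L$ is nonempty. By Proposition \ref{AnyLink} there is a marked cover $(g_0,K_0,\Lambda)$ with $\Lambda$ isotopic to $L$. Since the monodromy group contains $A_d$ and $d \geq 2(n+\delta)+2$, there is an arc $\alpha$ with endpoints on $K_0$ for which no sheet is occupied at both endpoints. This property depends only on the homotopy class of $\alpha$, relative to its endpoints, as a proper arc in the exterior of $K_0$. We can therefore assume that the exterior $Y_1$ of $K_0 \cup \alpha$ is excellent.

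Let $K$ be obtained by the replacement along $\alpha$ that inserts the two arcs coming from Kinoshita's curve. The exterior of $K$ is the union of $Y_1$ and the exterior $Y_2$ of that curve, glued along a sphere $F$ with four holes. Each $\partial Y_i$ is a surface of genus $2$, made of $F$ and two annuli with nonseparating cores. These three subsurfaces are $\pi_1$-injective in $\partial Y_i$, hence also in $Y_i$. We conclude that the exterior of $K$ is excellent, so $K$ is hyperbolic.

The first part of Lemma \ref{Move} gives a marked cover branched along $K$ whose marked link is isotopic to $L$. Precomposing with a homeomorphism of $S^3$ makes the marked link equal to $L$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Let $L$ be the link from Corollary \ref{UniversalLink}, and let $g$ and $K$ be provided for it by Theorem \ref{LinkToKnot}. They depend only on $n$. Given $M$, take a cover $f \colon M \to S^3$ branched along $L$, of degree $O(t(M))$, with local degrees in $\{1,n\}$. Since $g(L) \subseteq K$, the composition $g \circ f$ is a cover branched along $K$. Its degree is $\deg g \cdot \deg f = O(t(M))$.

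The local degree of $g \circ f$ at $x \in M$ is the product of the local degree of $f$ at $x$ and that of $g$ at $f(x)$. Both factors lie in $\{1,n\}$. If the first is $n$ then $f(x) \in L$, so the second is $1$. This proves the upper bound on $\deg_{K,n}(M)$. The lower bound follows by lifting a fixed triangulation of $S^3$ in which $K$ is a subcomplex. \qed

\begin{proof}[Proof of Corollary \ref{Lattice}]
It is a consequence of the orbifold theorem that for a hyperbolic knot $K$ and $n \geq 3$ the orbifold $(S^3,K,n)$ is hyperbolic, unless $n=3$ and $K$ is the figure-eight knot, see \cite{BP, CHK}. The group of the figure-eight knot is generated by two meridians, so a transitive action of it in which a meridian is an $n$-cycle has degree at most $2n-1$. The cover $g$ has larger degree, so our knot is not this exception. Hence $(S^3,K,n) = \mathbb H^3/U_n$ for a cocompact lattice $U_n$.

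Take a cover $M \to S^3$ as in Theorem \ref{Main}, and give $M$ isotropy of order $n$ along the unramified components of the preimage of $K$. The cover becomes an orbifold covering, so $M$ is the underlying space of $\mathbb H^3/H$ for a subgroup $H \leq U_n$ of index $O(t(M))$. Conversely, a subgroup $H$ of finite index with $\mathbb H^3/H \cong M$ gives a cover of degree $[U_n : H]$ branched along $K$. Lifting a triangulation once more, we get $t(M) = O([U_n:H])$.
\end{proof}

\end{document}
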